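# Topology Matters: When Serving the Longest Queues Is Maximum Stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** When parallel queues share one server, serving the longest connected queue achieves the maximum stability region. In a network, the same rule becomes the greedy longest-queue-first policy. Dimakis and Walrand showed in 2006 that its stability then depends on the randomness of the arrivals and not only on their rates, and they gave sufficient conditions. We give necessary and sufficient conditions in two settings, for independent Bernoulli arrivals and every tie-breaking rule. With randomly varying connectivity, the policy is maximum stable if and only if the feasible schedules form a matroid. In an input-queued switch with permanent connectivity, it is maximum stable if and only if the graph of queues contains neither a cycle of length at least eight nor two hexagons joined by a path. In particular, it is maximum stable in the $m\times n$ switch exactly when $\min(m,n)\le3$. The proofs rest on a test for limit regimes, which can establish instability without computing any stationary distribution.

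## 1 Introduction

Switches and wireless networks serve several queues at a time, subject to conflicts between them. The Max Weight policy stabilizes such a system whenever this is possible [11], but it solves an optimization problem at every decision epoch. The standard inexpensive substitute scans the connected queues from longest to shortest and serves each one that does not conflict with those already chosen. We call this policy Serve the Longest Connected (SLC). It is also known as longest-queue-first or greedy maximal scheduling.

With a single server, SLC is maximum stable [12]. Soprano-Loto, Ayesta, Jonckheere and Verloop [10] showed that this survives non-preemption and, among policies that select connected queues, exponential decision epochs. They list more complex topologies as a direction for further work. The first question there is which topologies keep SLC maximum stable.

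Arrival rates alone do not settle this question. For six queues with conflicts along a cycle, SLC can be unstable under constant arrivals, yet it is maximum stable under independent random ones [4]. The known proofs of instability synchronize the arrivals of different queues, so they do not apply to the standard model with independent arrivals. To the best of our knowledge, it has remained unproved whether SLC loses any throughput in an input-queued switch with independent Bernoulli arrivals.

We answer the question for all systems with random connectivity and for all switches with permanent connectivity. Our method records the differences between queue lengths and allows them to be infinite. Stability then yields a stationary *limit regime*, in which the queues are arranged in layers infinitely far apart. The set of these regimes is compact. We can therefore saturate the constraints one after another, retain the order of the layers at each step, and arrive at a combinatorial contradiction.

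The main contributions are the following.

- With random connectivity, SLC is maximum stable exactly for matroids.
- With permanent connectivity, we determine all switches in which SLC is maximum stable. The $4\times4$ switch is not one of them.
- In every negative case the mean backlog grows linearly on an open set of stabilizable rates, however ties are broken.
- We introduce a test that gives both a sufficient condition and a necessary condition for stability.

Section 2 reviews earlier work and Section 3 describes the model. Section 4 states the results. Section 5 develops the test, and Section 6 uses it to prove the main theorem. Two auxiliary proofs are in the appendix.

## 2 Related work

The greedy policy for switches goes back to McKeown's iLQF [8]. Like every maximal matching policy, it is stable when all port loads are below $1/2$ [3].

The closest work is that of Dimakis and Walrand [4]. They prove maximum stability under a condition called *local pooling*. They also show that, with random arrivals, a rank condition can take its place, because a conserved linear combination of queue lengths performs a random walk and separates the longest queues. The positive half of our switch result combines these two ideas of theirs with a graph-theoretic lemma. Their conditions fail for the 8-cycle, where they report numerical evidence of instability.

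Joo, Lin and Shroff [7] show that local pooling is necessary when the arrival pattern may be chosen adversarially. Birand et al. [2] characterize local pooling under matching constraints. For bipartite graphs it amounts to having no cycle of length six or more. Reddy, Sanghavi and Shakkottai [9] extend the local pooling approach to fading channels.

For matroids, the greedy algorithm finds a schedule of maximum weight [5], so the positive half of our result on random connectivity also follows from the theory of Max Weight [1]. Our converse uses the weights from the classical proof that the greedy algorithm characterizes matroids.

Limit regimes are related to the induced chains of [6]. The sufficient part of our test is an analogue of the test for fluid limits of [10], which also follows the longest queues. The necessary part, and the instability proofs built on it, are the main novelty.

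## 3 Model description

### 3.1 Queues and schedules

There are $K$ queues, indexed by $[K]=\{1,\dots,K\}$. Time is slotted, and every slot is a decision epoch. The feasible schedules form a family $\mathcal S$ of subsets of $[K]$ that contains the singletons and is closed under taking subsets. We identify sets with their indicator vectors.

In slot $t$ a set $E(t)$ of queues is connected. The scheduler chooses a set $S(t)\in\mathcal S$ of connected, non-empty queues, and
$$Q(t+1)=Q(t)-S(t)+A(t).$$
The process $E$ is a Markov chain with invariant law $\pi$. Throughout, we assume:

**(C)** Given the history up to and including the choice of $S(t)$, the variables $A_1(t),\dots,A_K(t),E(t+1)$ are independent. Each $A_i(t)$ is Bernoulli with mean $\lambda_i$, and $E(t+1)$ follows the transition matrix of the chain.

A *switch* is a simple bipartite graph $G$. Its vertices are called ports, its edges are the queues, and its matchings are the schedules. The $m\times n$ switch is the complete bipartite graph. The *star* of a port is the set of edges at that port.

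### 3.2 Connectivity

We consider two settings.

- **Setting R (random connectivity).** All transition probabilities of $E$ between subsets of $[K]$ are positive. Independent on/off chains with transition probabilities in $(0,1)$ are an example.
- **Setting P (permanent connectivity).** $E(t)=[K]$ for all $t$.

### 3.3 The policy and the maximum stability region

SLC scans the connected, non-empty queues in non-increasing order of length. It adds a queue to $S(t)$ whenever the result stays in $\mathcal S$. Ties may be broken by any rule, possibly randomized and history dependent.

Let
$$\Lambda=\sum_{e\subseteq[K]}\pi(e)\operatorname{conv}\{S\in\mathcal S:S\subseteq e\}.$$
Every rate vector in the interior $\Lambda^\circ$ can be stabilized, and none outside $\Lambda$ can [1, 11]. For a switch in Setting P, the set $\Lambda$ consists of the $\lambda\ge0$ whose sum over each star is at most one. A port is *saturated* if this sum equals one.

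**Definition 3.1.** Write $|Q|=\sum_iQ_i$. SLC is *stable* at $\lambda$ if $\sup_t\mathbb E|Q(t)|<\infty$ for every initial state and tie-breaking rule. It *diverges* at $\lambda$ if $\liminf_t\mathbb E|Q(t)|/t>0$ for every initial state and tie-breaking rule. It is *maximum stable* if it is stable throughout $\Lambda^\circ$. It *fails* if it diverges throughout a non-empty open subset of $\Lambda^\circ$.

Under a Markovian tie-breaking rule, stability gives an invariant distribution, and divergence excludes positive recurrence.

## 4 Main stability results

Recall that $\mathcal S$ is a *matroid* if, whenever $I,I'\in\mathcal S$ and $|I|<|I'|$, some element of $I'\setminus I$ can be added to $I$ within $\mathcal S$. A *hexagon* is a cycle of length six. A *dumbbell* consists of two hexagons and a path joining them, all otherwise disjoint. The path may have length zero, in which case the hexagons share one port. Subgraphs need not be induced.

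**Theorem 4.1.**

1. *In Setting R, SLC is maximum stable if $\mathcal S$ is a matroid, and it fails otherwise.*
2. *For a switch $G$ in Setting P, SLC is maximum stable if $G$ contains neither a cycle of length at least eight nor a dumbbell, and it fails otherwise.*

The single server of [10, 12] is the matroid of rank one. Part 1 thus identifies the property that makes SLC work in that model.

### 4.1 Which complete switches are safe?

**Corollary 4.2.** *In the $m\times n$ switch, SLC is maximum stable in Setting P if and only if $\min(m,n)\le3$, and in Setting R if and only if $\min(m,n)=1$.*

*Proof.* A cycle of length at least eight, or a dumbbell, needs at least four ports on each side. The $4\times4$ switch contains an 8-cycle. The matchings of a star form a matroid, whereas those of a graph containing a path with three edges do not. ∎

Under adversarial arrivals the corresponding condition is $\min(m,n)\le2$ [2, 7]. Independence of the arrivals therefore gains exactly one port.

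### 4.2 Why does the 8-cycle fail?

Give the edges of the cycle the following names and rates, with $\kappa>0$ small.

| edge | $e_1$ | $e_2$ | $x'$ | $y'$ | $z'$ | $z$ | $y$ | $x$ |
|---|---|---|---|---|---|---|---|---|
| rate | $\frac12$ | $\frac12$ | $\frac14-\kappa$ | $\frac34$ | $\frac14$ | $\frac14$ | $\frac34$ | $\frac14-\kappa$ |

Now lower the rates slightly, leaving the least slack at the port shared by $e_1$ and $e_2$. The informal picture is as follows.

The queues $e_1,e_2$ become the longest and ignore the others. Queue $x$ can be served only when $y$ is not, and it needs almost all of those slots. It gets them only by staying level with $y$. The same holds for $x'$ and $y'$. If both pairs stay level, however, then $z$ and $x'$ are sometimes served together. This wastes a slot at the port shared by $y'$ and $z'$, which has almost no slack. Section 6.3 gives the proof.

### 4.3 Can the loss occur under uniform traffic?

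In the complete switch it cannot, so experiments with equal rates will not reveal it. The proof of the next statement is in Appendix B.

**Proposition 4.3.** *In the $n\times n$ switch in Setting P, SLC is stable whenever all rates are smaller than $1/n$.*

## 5 A test for limit regimes and stability

Add a queue $0$ that is always empty, and put $D_{ij}=Q_i-Q_j$. Let $\mathcal D$ be the closure of the set of these matrices in $(\mathbb Z\cup\{\pm\infty\})^{(K+1)\times(K+1)}$. The dynamics extends to $\mathcal D$, with infinite entries never changing. The choices available to SLC also extend, since they depend only on the signs of the entries.

Let $\Omega$ be the set of sequences $(D(t),E(t),S(t),A(t))_{t\ge0}$ that obey these rules. It is compact in the product topology.

**Definition 5.1.** A *limit regime* at $\lambda$ is a shift-invariant probability measure on $\Omega$ that satisfies (C).

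Write $i\sim j$ if $D_{ij}$ is finite, $i\gg j$ if $D_{ij}=+\infty$, and $i\succeq j$ if either holds. These relations do not depend on time. The classes of $\sim$ are called *layers*, and they are totally ordered by $\gg$. The words "higher" and "lower" always refer to this strict order. The layer of $0$ is the lowest and is called the *ground layer*. Queues outside it are never empty.

By the ergodic theorem, each queue has a possibly random *service frequency* and *drift*,
$$r_i=\lim_{t\to\infty}\frac1t\sum_{s<t}S_i(s),\qquad \delta_i=\lambda_i-r_i .$$
Queues in the same layer have the same drift almost surely. Indeed, on $\{i\sim j\}$ the ratio $(D_{ij}(t)-D_{ij}(0))/t$ converges to $\delta_i-\delta_j$, and by stationarity it tends to zero in probability.

For non-empty $J\subseteq[K]$, let $\operatorname{top}(J)$ be the set of members of $J$ in the highest layer that meets $J$. Let $\delta(J)$ be their common drift. Statements about a regime are understood to hold almost surely.

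**Definition 5.2.** A regime is *balanced* if $\mathbb E\,\delta(J)=0$ for every non-empty $J\subseteq[K]$.

In a balanced regime $\mathbb Er_i=\lambda_i$ for all $i$. Moreover, if $\delta(J)\le0$ almost surely, then $\delta(J)=0$ almost surely. We refer to the latter deduction as "by balance".

**Proposition 5.3 (the test).**

*(a) If SLC does not diverge at $\lambda$, then there is a balanced regime at $\lambda$.*

*(b) If $\lambda^n\to\lambda$, then any sequence of balanced regimes at $\lambda^n$ has a subsequence converging weakly to a balanced regime at $\lambda$. If an event formed from the events $\{i\gg j\}$ by unions and intersections has probability one along the sequence, then it has probability one in the limit.*

*(c) Suppose there is $\varepsilon>0$ such that $\delta([K])\le-\varepsilon$ in every regime at $\lambda$ in which $\operatorname{top}([K])$ is almost surely above the ground layer. Then SLC is stable at $\lambda$.*

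### 5.1 Proof of Proposition 5.3

Fix $J$. For $i\in J$ put $\gamma_i=\max_{j\in J}D_{ji}$, and let
$$m_J(t)=\max_{i\in J}\bigl(A_i(t)-S_i(t)-\gamma_i(t)\bigr).$$
This is a continuous function on $\Omega$ with values in $\{-1,0,1\}$. In the original system it is the increment of $M_J=\max_{i\in J}Q_i$. If $i\in\operatorname{top}(J)$, then $\gamma_i$ is finite and
$$m_J(t)=A_i(t)-S_i(t)+\gamma_i(t+1)-\gamma_i(t).$$
Averaging over time shows that every regime satisfies
$$\mathbb E\,m_J(0)=\mathbb E\,\delta(J).\tag{1}$$

Condition (C) is a family of identities between expectations of continuous functions, with coefficients continuous in $\lambda$. It is therefore preserved under weak limits. By (1), so is balance. The events $\{i\gg j\}$ are closed and $\Omega$ is compact, which proves (b).

Next take a sequence of original systems at rate $\lambda$, and times $T_n\to\infty$. View the $n$-th system from a uniformly chosen time in $\{0,\dots,T_n-1\}$. Along a subsequence these laws converge to a regime, and by (1)
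$$\mathbb E\,\delta(J)=\lim_n\frac{\mathbb E[M_J(T_n)-M_J(0)]}{T_n}.\tag{2}$$
For (a), use a single system and times with $\mathbb E|Q(T_n)|/T_n\to0$.

For (c), write $M=M_{[K]}$. We claim that there is $T$ such that
$$\mathbb E[M(T)-M(0)]\le-\varepsilon T/2$$
for every tie-breaking rule and every initial state with $M(0)\ge2T$. If not, choose a counterexample for each $T$. In it, $M\ge T$ up to time $T$. The resulting regime has $\operatorname{top}([K])$ above the ground layer, and (2) gives $\mathbb E\,\delta([K])\ge-\varepsilon/2$. This contradicts the hypothesis.

The claim also applies conditionally on the past, and $M$ changes by at most $T$ in $T$ slots. Hence, for small $\theta>0$, there are $\beta<1$ and $C<\infty$ such that
$$\mathbb Ee^{\theta M(t+T)}\le\beta\,\mathbb Ee^{\theta M(t)}+C\qquad\text{for all }t.$$
Stability follows. ∎

### 5.2 Limit regimes of a switch

In this subsection we consider a switch in Setting P, and a regime at some $\lambda\in\Lambda\cap(0,1)^K$.

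An order of the edges is *compatible* if $i$ precedes $j$ whenever $i\gg j$. A *compatible matching* is the result of a greedy scan in a compatible order, with all queues regarded as non-empty.

**Lemma 5.4.** *Suppose that the regime is balanced and that the port $v$ is saturated. Then $S(t)$ always covers $v$, the drifts in the star of $v$ sum to zero, and every compatible matching covers $v$.*

*Proof.* The probability that $S(t)$ covers $v$ is $\sum_{i\ni v}\lambda_i=1$. This gives the first two assertions.

Suppose that a matching $I$ missing $v$ is compatible with positive probability. On this event, consider the trajectories on which $A(t)=I$ during a long initial period. From time $1$ onwards, the edges of $I$ are non-empty.

Let $i\in I$, and let $j\sim i$ be adjacent to $i$. Then $D_{ji}$ never increases. If $j$ is scanned before $i$ and served, then $D_{ji}\ge0$ and it decreases by two. Hence there are at most $N$ slots in which an edge of $I$ is blocked by an edge of its own layer, where $N<\infty$ depends only on $D(0)$.

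In every other slot $t\ge1$ we have $S(t)=I$, by induction down the layers. To see this, suppose that $S(t)$ and $I$ agree above a layer $B$. Then nothing blocks the edges of $I\cap B$, so they are served. By compatibility, each edge of $B\setminus I$ is adjacent to an edge of $I$ in $B$ or above, so it is not served.

Thus $S(t)=I$ for some $t\le N+1$. Given $D(0)$, the prescribed arrivals up to that time have positive probability. This contradicts the first assertion. ∎

**Lemma 5.5.** *Let $e=uv$ be an edge above the ground layer. Suppose that all other edges at $u$ are lower than $e$, and that all edges at $v$ that are higher than $e$ have zero drift. Then $\delta_e\le0$. Equality requires that $v$ be saturated and have no edge lower than $e$.*

*Proof.* When $e$ is scanned, $u$ is free. So in every slot $v$ is covered by an edge $i\succeq e$. If $n_e$ edges at $v$ belong to the layer of $e$, then
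$$n_e\,\delta_e=\sum_{i\ni v,\ i\succeq e}\lambda_i-1 .$$
The conclusion follows because $\lambda\in\Lambda$ and all rates are positive. ∎

An edge that is higher than some other edge is automatically above the ground layer. We use this without further mention.

A *theta graph* consists of $k\ge2$ internally disjoint paths of length three between two ports $a$ and $b$. The hexagon is the case $k=2$. The next lemma is the random walk argument of [4].

**Lemma 5.6.** *If $\operatorname{top}([K])$ is above the ground layer, then none of its connected components is a theta graph.*

*Proof.* Let $\Gamma$ be the event that $\operatorname{top}([K])$ is above the ground layer and has a given theta graph $L$ as a component. On $\Gamma$, the set $S(t)\cap L$ is a maximal matching of $L$. Such a matching misses $a$ exactly when it contains all the middle edges, and the same is true of $b$.

Let $Z(t)$ be the total length of the $k$ queues of $L$ at $a$, minus that of the $k$ queues of $L$ at $b$. On $\Gamma$ this is a finite sum of entries of $D(t)$, and it changes only through arrivals. It is therefore a non-degenerate random walk whose steps are independent of $D(0)$. Hence $\mathbb P(\Gamma,\ |Z(t)|\le R)\to0$ for each $R$. By stationarity this probability does not depend on $t$, so $\mathbb P(\Gamma)=0$. ∎

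## 6 Proof of Theorem 4.1

### 6.1 Sufficiency

Fix $\lambda\in\Lambda^\circ$ and a regime in which $B=\operatorname{top}([K])$ is above the ground layer. We verify the hypothesis of Proposition 5.3(c).

*Setting R.* Let $\operatorname{rk}$ be the rank function of the matroid. SLC serves $\operatorname{rk}(B\cap E(t))$ queues of $B$ in slot $t$. Hence
$$|B|\,\delta([K])=\sum_{i\in B}\lambda_i-\sum_e\pi(e)\operatorname{rk}(B\cap e).$$
The right-hand side is negative because $\lambda\in\Lambda^\circ$, and there are only finitely many sets $B$.

*Setting P.* We use the following fact, proved in Appendix A.

**Lemma 6.1.** *Let $L$ be a connected bipartite graph with at least one edge. Suppose that it contains no cycle of length at least eight and no dumbbell. Then either $L$ is a theta graph, or some port is covered by every maximal matching of $L$.*

Let $L$ be a component of $B$. By Lemmas 5.6 and 6.1, some port $v$ is covered by $S(t)\cap L$ in every slot. If $\rho<1$ is the largest port load, then
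$$\deg_L(v)\,\delta([K])\le\rho-1 .$$
So we may take $\varepsilon=(1-\rho)/K$. ∎

### 6.2 Necessity in Setting R

We begin with a reduction used in both settings. By Proposition 5.3(b), the set of rates that admit a balanced regime is closed. If it omits a point of $\Lambda$, then it omits a non-empty open subset of $\Lambda^\circ$, and SLC fails by Proposition 5.3(a). It is therefore enough to derive a contradiction from the following assumption.

**(H)** *Every $\lambda\in\Lambda$ admits a balanced regime.*

Suppose that $\mathcal S$ is not a matroid. Take $I,I'\in\mathcal S$ with $|I|<|I'|$ such that no element of $I'\setminus I$ can be added to $I$. Choose weights $w_i$ close to one, larger on $I$ than elsewhere, and with all subset sums distinct. A greedy scan of $I\cup I'$ by decreasing weight returns $I$, although $I'$ is heavier.

Let $S^*(e)$ be the unique heaviest schedule contained in $e$, and put
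$$\lambda=\sum_e\pi(e)S^*(e).$$
Then $\lambda\in\Lambda\cap(0,1)^K$, as the cases $e=\{i\}$ and $e=\emptyset$ show. In a balanced regime at $\lambda$,
$$\mathbb E[w\cdot S(t)]=w\cdot\lambda=\mathbb E[w\cdot S^*(E(t))].$$
Thus $S(t)=S^*(E(t))$ for all $t$.

With positive probability, all queues are disconnected for any prescribed number of slots while the arrivals follow any prescribed pattern. In this way all queues can be made non-empty and all ties removed. So there are a time $t$ and an order $\sigma$ such that, with positive probability, all queues are non-empty and strictly ordered by $\sigma$ at time $t$. Given this event, $E(t)$ takes every value with positive probability. Consequently, for every $e$, the scan of $e$ in the order $\sigma$ returns $S^*(e)$.

Apply this to a circuit, that is, a minimal set outside $\mathcal S$. The scan drops the last element of the circuit, while $S^*$ drops the lightest. So the last element of every circuit is its lightest.

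Now let $e=I\cup I'$. Each element rejected by the $\sigma$-scan of $e$ forms a circuit with elements accepted before it, and these must all be heavier. By induction in order of decreasing weight, the scan by weight accepts exactly the same elements. Hence $S^*(e)=I$, which is impossible because $I'$ is heavier. ∎

### 6.3 Necessity in Setting P: long cycles

Assumption (H) passes to subgraphs. Indeed, edges of rate zero are never served in a balanced regime, so they can be deleted without changing any scan. We may therefore assume that $G$ is itself a long cycle or a dumbbell.

Let $G$ be the cycle $e_1,\dots,e_n$, with $n\ge8$ even, and put $m=n-6$. We denote a port by the pair of its edges. An *arc* of a set of edges is a connected component of that set. Write $U_j=\{e_1,\dots,e_j\}$.

**Step 1: placing $U_m$ on top.** We prove the following claim for $2\le j\le m$.

> For every $\lambda\in\Lambda\cap(0,1)^n$ that equals $1/2$ on $U_j$, there is a balanced regime in which every edge of $U_j$ is higher than every edge outside $U_j$.

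We first record two properties of any such regime. Apply Lemma 5.5 to an end edge of an arc of $\operatorname{top}([K])$. By balance, $\delta([K])=0$ and $\operatorname{top}([K])$ contains two adjacent edges of $U_j$. The ports between consecutive edges of $U_j$ are saturated, so Lemma 5.4 gives:

- All edges of $U_j$ have zero drift.
- A compatible matching contains either exactly the odd edges or exactly the even edges of $U_j$. Both *phases* are possible, since either of the two adjacent top edges can be scanned first. Each phase can be combined with any compatible order of the remaining edges.

We prove the claim by induction on $j$. By Proposition 5.3(b), we may lower the rates outside $U_j$ slightly. So assume that the only saturated ports are those between consecutive edges of $U_j$.

For $j=2$, take any balanced regime and let $R$ be the set of all edges. For $j>2$, take the regime given by the claim for $j-1$, and let $R=\{e_j,\dots,e_n\}$.

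We have $\operatorname{top}(R)\ne R$, for otherwise some compatible matching would miss the saturated port $(e_{j-1},e_j)$. To obtain one when $j=2$, scan $e_n$ and $e_3$ first. When $j>2$, choose the phase that omits $e_{j-1}$, and scan $e_{j+1}$ first in $R$.

Every arc of $\operatorname{top}(R)$ therefore has an end edge $e=uv$ whose neighbour at $u$ is a lower edge of $R$. Lemma 5.5 gives $\delta(R)\le0$, and equality holds by balance. So, for every such end edge, $v$ is saturated and has no lower edge.

For $j=2$ this forces $\operatorname{top}(R)=\{e_1,e_2\}$. For $j>2$, the only saturated port touching $R$ is $(e_{j-1},e_j)$, so $\operatorname{top}(R)=\{e_j\}$. The claim follows.

**Step 2: the remaining six edges.** Rename $e_{m+1},\dots,e_n$ as $x',y',z',z,y,x$, and let $R$ now denote this set. For $0\le\kappa\le1/8$, put $\lambda=1/2$ on $U_m$ and
$$\lambda_x=\lambda_{x'}=\tfrac14-\kappa,\qquad \lambda_y=\lambda_{y'}=\tfrac34,\qquad \lambda_z=\lambda_{z'}=\tfrac14 .$$
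Among the ports touching $R$, the saturated ones are $(y,z)$ and $(y',z')$, together with $(x,y)$ and $(x',y')$ when $\kappa=0$.

Consider any balanced regime in which $U_m$ is higher than $R$. Since $m$ is even, one phase blocks $x$ and leaves $x'$ free, and the other does the opposite. We claim that
$$z\in\operatorname{top}(R)\ \Longrightarrow\ y'\gg x'.\tag{3}$$
Otherwise, choose the phase that leaves $x'$ free, scan $z$ first in $R$, and scan $x'$ before $y'$. Then $z$ and $x'$ are both served, and the port $(y',z')$ is missed. This contradicts Lemma 5.4. The statement obtained from (3) by exchanging primed and unprimed edges holds too.

In particular $\operatorname{top}(R)\ne R$. By Lemma 5.5 and balance,
$$\delta(R)=0,\quad\text{and }\operatorname{top}(R)\text{ contains the star of a saturated port.}\tag{4}$$
For $\kappa>0$ this star is $\{y,z\}$ or $\{y',z'\}$. By (3), almost surely
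$$y\gg x\quad\text{or}\quad y'\gg x'.\tag{5}$$

**Step 3: the limit $\kappa\to0$.** Proposition 5.3(b) gives a balanced regime at $\kappa=0$ in which $U_m$ is higher than $R$ and (5) holds. Statement (4) applies to this regime as well.

We have $z\notin\operatorname{top}(R)$. Otherwise, choosing the phase that blocks $x$ and scanning $z$ first in $R$ would miss the port $(x,y)$, which is now saturated. Likewise $z'\notin\operatorname{top}(R)$. So $\operatorname{top}(R)$ contains $\{x,y\}$ or $\{x',y'\}$.

Suppose that it contains $\{x,y\}$. Then $y'\gg x'$ by (5). We also have $y'\gg z'$. If not, choose the phase that blocks $x'$, scan $y$ first in $R$, and scan $z'$ before $y'$. Then $y$ blocks $z$, so $z'$ is served and the port $(x',y')$ is missed.

Being higher than both its neighbours, $y'$ is served in every slot, and $\delta_{y'}=-1/4$. Together with (4), this gives
$$\delta(\{x,y\})+\delta(\{x',y'\})=-\tfrac14 .$$
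The same identity holds in the symmetric case, so it holds almost surely. This contradicts balance. ∎

### 6.4 Necessity in Setting P: dumbbells

Let the hexagons $H$ and $H'$ be joined by a path with ports $v_0,\dots,v_k$ and edges $g_1,\dots,g_k$, where $k\ge0$. We call $v_0,\dots,v_k$ the *path ports*. Starting from $v_0$, the edges of $H$ are
$$h_1,\ f_1,\ f_2,\ f_3,\ f_4,\ h_2 .$$
Put $F=\{f_1,\dots,f_4\}$. The three ports shared by two edges of $F$ are called *inner*. Primes denote the corresponding objects in $H'$, which is attached at $v_k$.

For $0\le\eta\le1/8$, give rate $1/2$ to each $g$-edge, rate $1/4$ to each of the four $h$-edges, and rate $1/2-\eta$ to each of the eight $f$-edges. The saturated ports are the path ports, together with the inner ports when $\eta=0$.

Let $\mathcal A$ be the event that both $h_1$ and $h_2$ are higher than every edge of $F$. Define $\mathcal A'$ in the same way for $H'$. Steps 1 to 3 apply to any balanced regime for which either $\eta>0$, or $\eta=0$ and $\mathbb P(\mathcal A\cup\mathcal A')=1$.

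**Step 1: the top layer.** Some maximal matching misses $v_0$. To obtain one, take $f_1$ and $f_4$, add $f'_1$ and $f'_4$ if $k=0$, add $h'_1$ if $k=1$, or add $g_2$ if $k\ge2$, and extend to a maximal matching. By Lemma 5.4, the edges therefore do not all lie in one layer.

By Lemma 5.6, no component of $\operatorname{top}([K])$ is a hexagon. Every other proper connected subgraph of a dumbbell has a port of degree one. Lemma 5.5 and balance now show that $\delta([K])=0$ and that $\operatorname{top}([K])$ contains the star of a saturated port.

**Step 2: the path has zero drift.** Let $J$ consist of the $g$-edges and the four $h$-edges. We claim that $\delta(J)=0$ and that $\operatorname{top}(J)$ contains the star of a path port.

This is immediate if the star found in Step 1 belongs to a path port. Otherwise $\eta=0$ and it belongs to an inner port, say of $H'$. Then $\mathcal A'$ fails, so $\mathcal A$ holds. The inner ports of $H'$ are always covered, so each slot serves either $\{f'_1,f'_3\}$ or $\{f'_2,f'_4\}$. Since $\delta([K])=0$, each of these pairs has frequency $1/2$. There are two cases.

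- *$\operatorname{top}(J)\subseteq\{h'_1,h'_2\}$.* Say $h'_1\in\operatorname{top}(J)$. It is served whenever $f'_2$ and $f'_4$ are, because then $f'_1$ and $h'_2$ are not served and its other neighbours are lower. Hence $\delta(J)\le-1/4$.
- *$\operatorname{top}(J)$ contains some other edge.* Let $e$ be $h_1$ or $h_2$ if one of them lies in $\operatorname{top}(J)$. Otherwise let $e$ be the $g$-edge of least index in $\operatorname{top}(J)$. At one endpoint of $e$ all other edges are lower, where for $h_1$ and $h_2$ we use $\mathcal A$. The other endpoint is a path port, whose star lies in $J$. By Lemma 5.5, $\delta(J)\le0$, with equality only if that star lies in $\operatorname{top}(J)$.

So $\delta(J)\le0$ almost surely, and the claim follows by balance. By Lemma 5.4, zero drift propagates from this star to all the $g$-edges. Therefore all edges at $v_0$ outside $H$, and all edges at $v_k$ outside $H'$, have zero drift. For $k=0$ this follows directly from the claim.

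**Step 3: the top of each hexagon.** There are three possibilities for $H$.

- *$\operatorname{top}(H)=H$.* Then $\delta(H)=0$, because the drifts at $v_0$ sum to zero.
- *$\operatorname{top}(H)\ne H$ and $\operatorname{top}(H)$ meets $F$.* An arc of $\operatorname{top}(H)$ that meets $F$ has an end edge in $F$. By Lemma 5.5, $\delta(H)\le0$, with strict inequality if $\eta>0$.
- *$\operatorname{top}(H)\subseteq\{h_1,h_2\}$.* Lemma 5.5 with $v=v_0$ gives $\delta(H)\le0$, with equality only if $h_1\sim h_2$.

By balance, $\delta(H)=0$. We conclude the following, and likewise for $H'$.

- On $\mathcal A$, we have $r_{h_1}=r_{h_2}=1/4$.
- Outside $\mathcal A$, the set $\operatorname{top}(H)$ meets $F$, so $\delta(F)=0$.
- Outside $\mathcal A$, if $\eta>0$, then $H$ lies in a single layer.

**Step 4: if $\eta>0$, then $\mathbb P(\mathcal A\cup\mathcal A')=1$.** Otherwise, with positive probability, each hexagon lies in a single layer. We can then *close* $H$ by scanning $f_1$ and $f_4$ before its other edges, which blocks $h_1$ and $h_2$. We can close $H'$ in the same way.

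When both hexagons are closed, the $g$-edges must cover all $k+1$ path ports, by Lemma 5.4. So $k$ is odd. It follows that whenever $H'$ is closed, the resulting compatible matching contains $g_k,g_{k-2},\dots,g_1$.

By Step 1, $\operatorname{top}([K])$ contains the star of some $v_i$, and by symmetry we may assume $i<k$. This star contains an edge outside $H'$ that is adjacent to an odd $g$-edge: $h_1$ if $i=0$, and an even $g$-edge otherwise. Scanning that edge first and closing $H'$ gives a contradiction.

**Step 5: the limit $\eta\to0$.** By Step 4 and Proposition 5.3(b), there is a balanced regime at $\eta=0$ with $\mathbb P(\mathcal A\cup\mathcal A')=1$. Steps 1 to 3 apply to it.

Work on $\mathcal A$. Since $r_{h_2}>0$, the edge $h_2$ is served in some slot. All edges $\succeq h_2$ are non-empty, so their order in that slot is the beginning of a compatible order that serves $h_2$. The edges of $F$ all come later.

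If $f_2\in\operatorname{top}(F)$, we may continue this order with $f_2$ first in $F$. Then $f_2$ blocks $f_3$ and $h_2$ blocks $f_4$, so the saturated port $(f_3,f_4)$ is missed. Hence $f_2\notin\operatorname{top}(F)$. By symmetry, $f_3\notin\operatorname{top}(F)$.

Say $f_1\in\operatorname{top}(F)$, the case of $f_4$ being symmetric. Then $f_1\gg f_2$, so $f_1$ is served exactly when $h_1$ is not. Thus $r_{f_1}=3/4$ and $\delta(F)=-1/4$.

Since $\delta(F)=0$ outside $\mathcal A$, balance forces $\mathbb P(\mathcal A)=0$. In the same way $\mathbb P(\mathcal A')=0$. This contradiction completes the proof of Theorem 4.1. ∎

## 7 Conclusions

Under random connectivity, serving the longest queues is maximum stable only for matroids. Under permanent connectivity, independent arrivals make it maximum stable in some switches where local pooling fails, and Theorem 4.1 identifies all of them.

Several questions remain. The instability proofs use compactness, so they give no numerical value for the lost throughput. Our unstable rates on the 8-cycle are unequal, and the case of equal rates is not decided here. Permanent connectivity with non-bipartite or more general conflict structures is also open. Finally, it would be interesting to combine the present test with the constrained decision epochs of [10].

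## Appendix A. Proof of Lemma 6.1

Assume that every port is missed by some maximal matching. A maximal matching that misses $v$ matches the neighbours of $v$ to distinct ports other than $v$. Hence:

**(†)** Any $s$ neighbours of a port $v$ have, together, at least $s$ neighbours other than $v$.

In particular, $L$ has no port of degree one, and no two ports of degree two have the same neighbours.

*Reduction to a 2-connected graph.* Consider an end block of $L$, or $L$ itself if it has no cut vertex. This block is 2-connected. If all its cycles have length four, then it is $K_{2,s}$ for some $s\ge2$. It then has two ports of degree two with the same neighbours, neither of which is the cut vertex. This contradicts (†). So every end block contains a hexagon. Two end blocks would give a dumbbell, and hence $L$ is 2-connected and contains a hexagon.

An *ear* of a subgraph is a path whose two ends lie in the subgraph and which has no other vertex or edge in it. By 2-connectivity, every edge outside a cycle or theta subgraph lies on one of its ears. Since $L$ is bipartite and has no cycle longer than six, an ear of a hexagon is of one of two kinds:

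- it has length two and joins ports at distance two on the hexagon;
- it has length one or three and joins opposite ports.

*There are no ears of length two.* Let $p_0,\dots,p_5$ be a hexagon, and let a port $w$ outside it be adjacent to $p_0$ and $p_2$.

Suppose that $w$ has a neighbour outside the hexagon. That neighbour is joined to the hexagon by a path avoiding $w$, which first meets the hexagon at some $p_j$. This gives an ear of length at least three from $p_j$ to each of $p_0,p_2$ that differs from $p_j$. So $p_j$ must be equal or opposite to $p_0$, and also equal or opposite to $p_2$. This is impossible.

All neighbours of $w$ therefore lie in $P=\{p_0,p_2,p_4\}$. Exchanging the roles of $w$ and $p_1$ shows the same for $p_1$. By (†), one of these two ports, say $w$, is adjacent to $p_4$. We can then exchange $w$ with $p_5$, so all neighbours of $p_5$ also lie in $P$. Now the three neighbours $w,p_1,p_5$ of $p_0$ violate (†).

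*Conclusion.* Let $\Theta$ be a theta subgraph with the largest number $k$ of paths, written $a\,u_i\,w_i\,b$ for $1\le i\le k$.

If $k=2$, every ear of $\Theta$ is a chord, so $L$ has six ports. An endpoint of a chord would violate (†). Hence $L=\Theta$.

Let $k\ge3$. The two ends of an ear of $\Theta$ lie on a common hexagon of $\Theta$, so they are opposite on it. They cannot be $u_i$ and $w_j$ with $i\ne j$. Indeed, for a third index $l$, the sequence
$$a,\ u_l,\ w_l,\ b,\ w_i,\ u_i,\ (\text{ear}),\ w_j,\ u_j,\ a$$
would be a cycle of length at least eight. So the ends are $a$ and $b$, and by maximality of $k$ the ear is the single edge $ab$. If $L$ is $\Theta$ together with this edge, then the $k+1$ neighbours of $a$ have only $k$ other neighbours, contradicting (†). Hence $L=\Theta$. ∎

## Appendix B. Proof of Proposition 4.3

Take a regime in which $B=\operatorname{top}([K])$ is above the ground layer. In slot $t$, the set $S(t)\cap B$ is a maximal matching of $B$. It misses the same number $k(t)$ of ports on each side of the switch.

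For each port $u$ on the first side, let $\alpha_u$ be the time average of the quantity that equals $1/k(t)$ when $u$ is missed and zero otherwise. Then $\sum_u\alpha_u\le1$. A port with no edge in $B$ is always missed, so it has the largest value of $\alpha_u$. Hence some port $u$ with degree $d\ge1$ in $B$ satisfies $\alpha_u\le1/n$.

Whenever $u$ is missed, its $d$ neighbours in $B$ are covered, so $k(t)\le n-d$. Thus $u$ is missed with frequency at most
$$(n-d)\,\alpha_u\le1-d/n .$$
The $d$ edges of $B$ at $u$ therefore have total service frequency at least $d/n$. This gives
$$\delta([K])\le\max_i\lambda_i-1/n<0,$$
and Proposition 5.3(c) applies. ∎
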